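# Visibility, termination and recursion in name-passing calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visibility is the constraint by which game semantics, and a recent type system for the π-calculus, express that a program has only first-order store. We determine what singles it out among *disciplines*: the compositional rules that say, from the calls a sequential process has received, which names it may invoke.

There is a greatest discipline without a higher-order cell, and it is strictly more liberal than visibility. Yet visibility is the only discipline that guarantees termination, and the only one under which names of bounded order cannot simulate all names. We also show that, with first-order store, recursion at each order is strictly more expressive than recursion at lower orders. This holds in the π-calculus and in Idealized Algol, where it proves a conjecture of Longley.

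## 1 Introduction

In the π-calculus a function call is an output, and a functional argument is a fresh name at which the caller can be called back. The calculus has no construct for store. Still, a process can keep a name received in one call and invoke it in an unrelated call, and it then acts as a higher-order reference. Languages that store only first-order values exclude this behaviour, and gain from doing so. For instance, their simply typed programs terminate in the absence of recursion, whereas one higher-order reference suffices to tie Landin's knot.

Game semantics expresses the restriction to first-order store by *visibility* [1, 2, 8, 9]. A name may be invoked only during the call that brought it, or during calls at names created from there, hereditarily. Hirschkoff, Quémerais and Sangiorgi [7] turned visibility into a type system for sequential processes and studied the resulting behavioural equivalences. An extension to a concurrent language is given in [11].

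These works show that visibility is enough to obtain the benefits of first-order store. They do not say whether it is needed. Is every violation of visibility a higher-order reference in disguise? If not, could a more liberal type system give the same guarantees? And how much expressive power does visibility take away?

To answer these questions we consider all rules of the same kind as visibility. A *discipline* says which received names a process may invoke, given the calls it has received so far. It must allow what visibility allows, and it must be preserved by parallel composition. The plainest violation of visibility is a *cell*:

$$a(r,p).\,\overline p.\;b.\,\overline r .$$

This process receives $r$ at $a$, returns, and invokes $r$ when it is later called at $b$. There are much weaker violations. A process might be allowed to invoke $r$ only after its partner has gone back to the conversation in which $r$ was received, and has then resumed the conversation started at $b$. Our results are as follows.

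1. **Visibility is not the absence of cells** (Theorem 10). There is a greatest discipline without a cell. It has a simple description, and it allows weak violations like the one above. The only discipline not contained in it is the one that allows everything.

2. **Visibility is exactly termination** (Theorem 20). Under any other discipline, two processes with finite sorts and bounded views can interact forever. Visibility is also the only discipline without a *universal order*, that is, the only one under which names of arbitrary order cannot be relayed through names of a fixed order.

3. **First-order store does not replace recursion, at any order** (Theorems 21 and 23). Typed processes form a strict hierarchy according to the order of their internal communications. In Idealized Algol, the fixed-point operator of level $k+1$ is not definable from those of level $k$.

That visibility implies termination is Coquand's theorem [6], developed for arena games by Clairambault and Harmer [5] and made quantitative in [3, 4]. What is new is the converse. Longley [10] proved that the recursion hierarchy of PCF is strict. In his closing discussion he conjectures the same for Idealized Algol, and reports unpublished work of Laird showing that its game model has no universal type. Proposition 19 below is close to Laird's result, and Theorem 23 proves the conjecture.

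Three ideas are borrowed. The use of a long chain of nested calls as a witness is Longley's. Reasoning about segments of a play that are never pointed to again goes back to Coquand. Putting a visible component in front of one that is not visible is the pattern of the factorisation theorems of [1, 2].

Section 2 recalls the calculus and its type system. Section 3 introduces disciplines, and Section 4 studies those that go beyond visibility. Section 5 proves the lower bounds that hold under visibility. Section 6 deals with well-bracketing and Idealized Algol.

## 2 Background: the calculus and its type system

We use the calculus of [7], a version of the internal π-calculus [12] with first-order data:

$$P ::= \mathbf 0 \mid \alpha.P \mid \overline\alpha.P \mid\ !\alpha.P \mid (P\,|\,P) \mid P+P \mid \nu a\,P \mid \nu h\,P \mid \mathtt{if}\ e=e'\ \mathtt{then}\ P\ \mathtt{else}\ P$$

$$\alpha ::= a(t,b) \mid h(t) \qquad\qquad \overline\alpha ::= \overline a\langle e\rangle(b) \mid \overline h\langle e\rangle \mid \omega$$

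Here $a,b$ are higher-order names, $h$ is a first-order name, $t$ is a first-order variable and $e$ is a first-order expression. Both higher-order prefixes bind $b$, so every name that is sent is fresh. A received name may be used only in output. Transitions are the standard ones. We omit values and names that play no role.

The success signal $\omega$ occurs only in observers. A process $P$ *passes* the observer $R$ if $R\,|\,P$ can reduce to a process with an unguarded $\omega$.

Each higher-order name has an *order* in $\mathbb N$. A name of order $n+1$ carries a name of order $n$. The name carried at order $0$ is never used.

A *visibility function* $\Delta$ maps finitely many higher-order names, and possibly the token $*$, to finite sets of higher-order names. It must be transitive: if $a\in\Delta(o)$ and $\Delta(a)$ is defined, then $\Delta(a)\subseteq\Delta(o)$. It is *active* if it is defined on $*$, which means that the process holds the thread. The two main typing rules are

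$$\frac{a\in\Delta(*)\qquad \Delta^{-*};\,b\mapsto\Delta(*)\cup\{b\}\vdash P}{\Delta\vdash\overline a\langle e\rangle(b).P}
\qquad\qquad
\frac{\Delta;\,*\mapsto\Delta(a)\cup\{b\}\vdash P}{\Delta\vdash a(t,b).P}$$

where $\Delta^{-o}$ erases $o$, and the semicolon adds an entry that is not yet defined. The other rules are as follows.

- A first-order input needs an active $\Delta$. A first-order output, a replication and $\mathbf 0$ need an inactive one. These constructs, sums and conditionals type their subterms under the same $\Delta$.
- A parallel composition is typed under $\Delta_1\cup\Delta_2$, where $\Delta_i$ types the $i$-th component and at most one of the two is active.
- A restriction erases its name from $\Delta$, and $\omega.P$ is always typable.

We use two results from [7].

**Theorem 1** (Weakening and Subject Reduction [7]). *Suppose $\Delta\vdash P$.*

1. *If $\Delta\subseteq\Delta'$ pointwise, and both are active or both inactive, then $\Delta'\vdash P$.*
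2. *Reductions and first-order inputs preserve typability under $\Delta$. So do first-order outputs, if $\Delta$ is inactive.*
3. *If $P\xrightarrow{\overline a\langle v\rangle(b)}P'$, then $a\in\Delta(*)$ and $\Delta^{-*};\,b\mapsto\Delta(*)\cup\{b\}\vdash P'$.*
4. *If $P\xrightarrow{a\langle v\rangle(b)}P'$ and $\Delta$ is inactive, then $\Delta;\,*\mapsto\Delta(a)\cup\{b\}\vdash P'$.*

## 3 Disciplines

### 3.1 Interactions and histories

When sequential processes run in parallel, each higher-order communication between them hands the thread to the receiver. We retain only this sequence of communications.

**Definition 2** (Interaction). An *interaction* involves an environment $E$ and finitely many *components*. It is a finite or infinite sequence of *calls*, each passing a fresh name from one party to another. The first call is made by $E$, and each later one by the receiver of the preceding call.

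A call is either *initial*, that is, made at a free name, or it is made at a name that the caller received earlier. In the second case it goes to the party that sent this name, and it *points to* the call that passed the name. A component is *started* by an initial call and receives no other initial call. The environment makes no initial call after the first.

A call at the name just received is a *reply*. A set of calls has *order at most $d$* if every chain of pointers within it has at most $d$ pointers. We can then give these calls orders as in Section 2: $d$ for an initial call, and one less along each pointer.

Number the calls received by a component from $0$. Its *round* $i$ begins with the $i$-th such call, which brings a name $z_i$. The round ends with the component's next call, which sends a name $y_i$. For $i\ge1$, round $i$ begins with a call at $y_{u(i)}$ for some $u(i)<i$, the *parent* of $i$.

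The sequence $u=(u(1),\dots,u(n))$ is the *history* at round $n$. Any sequence with $0\le u(i)<i$ is called a history, and $u|i$ is its prefix of length $i$. We write $j\preceq i$, and say that $j$ is an *ancestor* of $i$, if $j$ is reached from $i$ by taking parents zero or more times. Round $i$ *sees* the names $z_j$ with $j\preceq i$. Its *depth* is the number of its proper ancestors. In game semantics, the ancestors of a round make up the view.

The *network* of all components also has rounds and a history, obtained by keeping only the calls from and to $E$. We call these rounds *external*.

**Definition 3** (Discipline). A *rule* $D$ assigns to each history $u$ of length $n$ a set $D(u)\subseteq\{0,\dots,n\}$. Round $i$ *may call* $z_j$ if $j\in D(u|i)$. A component, or a network, *obeys* $D$ if each of its non-initial calls is one that it may make. *Visibility* is the rule
$$\mathcal V(u)=\{j : j\preceq n\}.$$
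A rule $D$ is a *discipline* if $\mathcal V(u)\subseteq D(u)$ for all $u$ and, in every interaction whose components obey $D$, the network obeys $D$.

By parts 3 and 4 of Theorem 1, $\mathcal V$ is the rule that the type system enforces on received names. It is a discipline (Lemma 24). So is the rule $\top$ that allows every call, which corresponds to unrestricted higher-order store.

We compare disciplines by two properties. The first is the usual semantic form of termination. Simply typed programs with first-order references and no recursion have bounded order and views of bounded length [4].

**Definition 4** (Termination). An interaction is *closed* if it has two components and $E$ takes part only in the first call. A discipline *guarantees termination* if every closed interaction of bounded order, whose components obey the discipline and whose rounds have bounded depth, is finite.

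The second property says that a name of any order can be sent through a name of fixed order and then recovered.

**Definition 5** (Universal order). A *relay* is an interaction with two components $A$ and $B$ that jointly act as a forwarder:

- $E$ starts $A$;
- $B$ ends external round $0$ with an initial call to $E$;
- each external round $i\ge1$ ends with a call at $z_{u(i)}$, where $u$ is the external history.

A discipline $D$ *has a universal order* if, for some $d$, every history is the external history of a relay in which $A$ and $B$ obey $D$ and the calls between them have order at most $d$.

### 3.2 Transfer of permissions

Compositionality moves a permission granted in one history to many others.

**Lemma 6** (Transfer). *Let $D$ be a discipline, and let $u,v$ be histories of lengths $m,n$. Let $\varphi:\{0,\dots,m\}\to\{0,\dots,n\}$ be non-decreasing, with $\varphi(0)=0$, $\varphi(m)=n$, and $\varphi(u(i))\preceq\varphi(i)$ in $v$ for $1\le i\le m$. If $\ell\in D(u)$ and $\gamma\preceq\varphi(\ell)$ in $v$, then $D(v|\gamma)\subseteq D(v)$.*

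*Proof.* Let $j\in D(v|\gamma)$. We build an interaction with external history $v$ and three components $C,Q,Q'$, of which only $C$ talks to $E$.

The components $Q$ and $Q'$ will have histories $u$ and $v|\gamma$. They reply in every round but the last. In its last round, $Q$ calls the name received in its round $\ell$, and $Q'$ calls the name received in its round $j$. Thus both obey $D$.

The component $C$ *plays round $i$ on $Q$* by calling the name that $Q$ sent in round $u(i)$, or by starting $Q$ if $i=0$. Playing on $Q'$ is similar. In external round $t$, the component $C$ does the following:

1. if $t<\gamma$, it plays round $t$ on $Q'$;
2. it plays on $Q$, in increasing order, the rounds $i<m$ with $\varphi(i)=t$;
3. if $t<n$, it calls the name that $E$ sent in external round $t$.

After a reply from $Q$ or $Q'$, the new round of $C$ is a child of its previous round. So, by induction, during external round $t$ the component $C$ sees every name it has received so far in external rounds $s\preceq t$. By the hypothesis on $\varphi$, it sees all the names it has to call.

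In external round $n$, the component $C$ finally plays round $m$ on $Q$. Then $Q$ calls the name that $C$ sent when playing round $\ell$. So $C$ sees everything it saw at that moment, which was in external round $\varphi(\ell)$. As $\gamma\preceq\varphi(\ell)$, it sees the name that $E$ sent in external round $\gamma$. If $\gamma>0$, it also sees the name that $Q'$ sent in round $v(\gamma)$.

Now $C$ plays round $\gamma$ on $Q'$, and $Q'$ calls the name that $C$ sent when playing round $j$. If $j<\gamma$, that name was sent during external round $j$. If $j=\gamma$, the call is a reply. In both cases $C$ now sees the name that $E$ sent in external round $j$, and it calls this name.

The component $C$ obeys $\mathcal V$, hence $D$. So the network obeys $D$, and $j\in D(v)$. ∎

Taking $u=(0)$ and $\ell=1$ gives the following.

**Corollary 7** (Inheritance). *Under a discipline, a round may call every name that one of its ancestors may call.*

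### 3.3 The greatest discipline without a cell

A discipline $D$ *has a cell* if $1\in D((0,0))$. In this history, rounds $1$ and $2$ are unrelated calls at $y_0$, and the second may invoke the name received in the first. The next rule forbids a process to be the first to refer back to a finished interval of its past.

**Definition 8.** Let $u$ have length $n$. Then $j\in\mathcal W(u)$ if, for every $q$ with $j<q\le n$, some round $i$ with $q\le i\le n$ satisfies $j\le u(i)<q$.

**Example 9.** We have $1\notin\mathcal W((0,0))$, so $\mathcal W$ has no cell. In the history $(0,0,1,2)$, two conversations are opened and then each is resumed. Here $1\in\mathcal W((0,0,1,2))$, although $1$ is not an ancestor of $4$.

**Theorem 10.** *The rule $\mathcal W$ is a discipline that strictly contains $\mathcal V$. Every discipline is either contained in $\mathcal W$ or equal to $\top$. Hence $\mathcal W$ is the greatest discipline without a cell.*

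*Proof.* Let $j\preceq n$ and $j<q\le n$. The least ancestor $i\ge q$ of $n$ satisfies $j\le u(i)<q$. So $\mathcal V\subseteq\mathcal W$, and the inclusion is strict by Example 9.

Suppose all components obey $\mathcal W$, and the network ends external round $n$ with a call at $z_j$. Suppose that some $q$ violates Definition 8. Let $I$ be the segment of the interaction made of the external rounds $j,\dots,q-1$. The call at $z_j$ points into $I$. Let $c$ be the first call after $I$ that points into $I$.

By the choice of $q$, the call $c$ is not made by $E$. So it is made by a component, in its round $n'$, at the name received in one of its rounds $j'$ lying in $I$. Let $q'$ be the first round of this component after $I$, so that $j'<q'\le n'$. Its rounds $j',\dots,q'-1$ lie in $I$. None of its rounds $q',\dots,n'$ has a parent among these, because the call opening such a round would point into $I$ and precede $c$. So the component does not obey $\mathcal W$, a contradiction. Hence $\mathcal W$ is a discipline.

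Finally, let $D$ be a discipline with $\ell\in D(u)\setminus\mathcal W(u)$, and let $q$ witness that $\ell\notin\mathcal W(u)$. Then $u(q)<\ell$, so $\ell\ge1$. Given any history $v$ of length $n$ and any $j\le n$, put
$$\varphi(i)=0\ \text{ for } i<\ell,\qquad \varphi(i)=j\ \text{ for }\ell\le i<q,\qquad \varphi(i)=n\ \text{ for } i\ge q.$$
No round in the third group has its parent in the second. So Lemma 6 applies with $\gamma=j$, and $j\in D(v|j)\subseteq D(v)$. Thus $D=\top$. ∎

## 4 Beyond Visibility

In this section $D$ is a discipline other than $\mathcal V$. Any one violation of visibility yields a protocol of bounded length that carries permissions from one conversation to another.

**Lemma 11** (Handshake). *There is $m\ge1$ with the following property. For every history $v$ and all rounds $\alpha,\gamma$ of $v$, there is an extension $v'$ of $v$ by at least one and at most $m$ new rounds such that:*

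1. *the parent of each new round is $\alpha$, $\gamma$ or a new round;*
2. *the last round descends from $\alpha$ through new rounds only;*
3. *$D(v|\gamma)\subseteq D(v')$.*

*Proof.* Choose a history $u$, of length $m$, and $\ell\in D(u)\setminus\mathcal V(u)$. Then $1\le\ell<m$. Append to $v$, in order, a copy $i'$ of each round $i=\ell,\dots,m$. The parent of $\ell'$ is $\gamma$. For $i>\ell$, the parent of $i'$ is $u(i)'$ if $u(i)\ge\ell$, and $\alpha$ otherwise.

This gives (1). Since $\ell$ is not an ancestor of $m$, we get (2). For (3), apply Lemma 6 with $\varphi(i)=0$ for $i<\ell$ and $\varphi(i)=i'$ otherwise. ∎

Suppose that a component $K$ holds the thread and may call the names $y_\alpha$ and $y_\gamma$ sent by a component $S$ with history $v$. Then $K$ *runs a handshake on $(\alpha,\gamma)$* by making the calls that extend $v$ to $v'$, while $S$ replies to all of them but the last.

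Each round of $K$ is then a child of the one before. So $K$ sees the names in the replies, and by Corollary 7 it may still call $y_\alpha$ and $y_\gamma$. Thus both components obey $D$. At the end $S$ holds the thread, in a round that descends from $\alpha$ and may call whatever round $\gamma$ may call.

**Proposition 12** (Knot). *The discipline $D$ does not guarantee termination. Moreover, one of the two components in the infinite interaction can be taken to obey $\mathcal V$.*

*Proof.* The environment starts $K$, and $K$ starts $S$. In its round $0$, the component $S$ replies with a name $a$. In its round $1$, the component $K$ calls $a$ with a name $r$. Now the following invariant holds, with $\gamma=1$:

> $S$ holds the thread, in a round $\gamma$ of depth at most $m$ that may call $r$.

Whenever the invariant holds, $S$ calls $r$ with a fresh name $c=y_\gamma$. The new round of $K$ is a child of its round $1$, so it sees $a=y_0$ and $c$. Then $K$ runs a handshake on $(0,\gamma)$. By parts 2 and 3 of Lemma 11, the invariant holds again. So the interaction is infinite.

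The component $K$ calls only names that it sees, and its rounds have depth at most $m+1$. The rounds of $S$ have depth at most $2m$. There are three pointers behind each call at $r$, and a handshake lengthens a chain by at most $2m$. So the order is at most $2m+3$. ∎

**Example 13.** For the history $(0,0,1,2)$ of Example 9, the knot is the run of $K\,|\,S$, where

$$\begin{aligned}
K&=\overline s(p).\,p(a).\,\overline a(r).\ !r(c).\,\overline c(p_1).\,p_1(c_1).\,\overline a(p_2).\,p_2(a_1).\,\overline{c_1}(p_3).\,p_3.\,\overline{a_1}\\
S&=s(p).\,\overline p(a).\,a(r).\,\big(\overline r(c).H\ \big|\ !a(p_2).\,\overline{p_2}(a_1).\,a_1.\,\overline r(c).H\big)\\
H&=c(p_1).\,\overline{p_1}(c_1).\,c_1(p_3).\,\overline{p_3}.
\end{aligned}$$

The process $K$ is typable, and no replicated input calls its own name. In this run $S$ obeys $\mathcal W$. If a first-order counter makes $S$ block on calls that arrive in any other order, it obeys $\mathcal W$ against every partner.

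**Remark 14.** The knot needs less than a discipline. Call *play* a history together with the calls made in its rounds. Let $\mathcal C$ be any set of finite plays that contains the visible ones and is closed under forming networks. Permissions may now depend on a component's own calls, and may be used up. Suppose that $\mathcal C$ contains one play $Q$ made of replies followed by a call that violates visibility. Build the knot from its history $u$ and its last call $z_\ell$. Then $\mathcal C$ contains every finite part of the play of $S$.

Indeed, $S$ can be realised by a visible component $C$ and copies of $Q$. In external round $0$, the component $C$ starts enough copies and plays the rounds below $\ell$ on each. It then mirrors each handshake on a fresh copy. The last call of that copy takes $C$ to a descendant of the round in which it sent $c$. By induction this round sees $r$, so $C$ can call $r$ again.

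**Proposition 15** (Relay). *The discipline $D$ has a universal order.*

*Proof.* In external round $0$, the component $A$ receives $z_0$ and starts $B$ with a name $a$. Then $B$ replies with a name $b$, and $A$ calls $b$ with a name $k_0$. Finally $B$ makes its initial call to $E$, sending $y_0$. We call $a$ and $b$ the *roots* of $A$ and $B$.

We maintain the following invariant for each finished external round $j$. Let $K$ be the component that sent the external name $y_j$, and let $S$ be the other one.

> The round of $K$ that sent $y_j$ may call the root of $S$ and a name $k_j$. The name $k_j$ was passed by a call at the root of $K$, from a round $\gamma$ of $S$ that may call this root and the external name $z_j$.

The invariant holds for $j=0$. Suppose that $E$ opens external round $i$ by calling $y_j$ with $z_i$. By Corollary 7, $K$ may call $z_i$, $k_j$ and the root of $S$. It calls this root with a fresh name $k_i$, which opens a round $\alpha$ of $S$, and $S$ replies. Then $K$ runs a handshake on $(\alpha,\gamma)$.

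The last round of $S$ sees $k_i$, and may call $z_j$ and the root of $K$. It calls $z_j$, sending $y_i$. The invariant now holds for $i$, with $K$ and $S$ exchanged.

A call at a root has at most two pointers behind it. So a call at some $k_j$ has at most three, and a call at the name sent in round $\alpha$ has at most four. Hence all calls between $A$ and $B$ have order at most $2m+3$, whatever the external history. ∎

## 5 The Order Hierarchy

We now turn to visibility itself. The lower bounds rest on one observation. A visible process can reach a distant name only through a chain of intermediate names. Each time a forwarder changes direction, the least order along the best such chain goes down.

### 5.1 Frames

**Definition 16** (Frame graph). A *frame graph* is a finite sequence of *frames*. Each frame has at most one *parent edge* and at most one *link*, both leading to earlier frames. A parent edge has weight $\infty$, and a link has a weight in $\mathbb N$.

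The *width* of a path is the least weight on it, and is $\infty$ for the empty path. We write $\mathrm{wd}(s,t)$ for the greatest width of a path from $s$ to $t$, or $-1$ if there is no path. We require:

$$\text{if a frame has parent } p \text{ and a link of weight } \kappa \text{ to } c, \text{ then } \mathrm{wd}(c,p)>\kappa. \tag{$\star$}$$

Thus $\mathrm{wd}(s,t)=\infty$ exactly when $t$ is an ancestor of $s$. In the applications, a frame is an activation of a name. Its parent is the frame that created the name, and its link leads to the caller. Condition $(\star)$ says that a name has a higher order than its argument.

**Lemma 17** (Narrowing). *Let $z$ be earlier than $e$, and suppose that $b=\mathrm{wd}(e,z)$ satisfies $0\le b<\infty$. Then no frame $s$ has both $\mathrm{wd}(s,z)>b$ and $\mathrm{wd}(s,e)\ge b$.*

*Proof.* Take the earliest such $s$. It reaches $e$ and differs from $e$, so it is later than both $e$ and $z$. Choose a path from $s$ to $z$ of width greater than $b$, and one from $s$ to $e$ of width at least $b$.

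If the two paths begin with the same edge, its target is an earlier counterexample. Otherwise one begins with the parent edge, to $p$ say, and the other with the link, to $c$ say. The link has weight $\kappa\ge b$, so $\mathrm{wd}(c,p)>b$ by $(\star)$. From $c$ we can therefore follow the rest of one path directly, and the rest of the other through $p$, keeping both bounds. So $c$ is an earlier counterexample. ∎

Say that $o$ *derives from* $e$ if there is a sequence $e=c_0,\dots,c_r=o$ in which each $c_{l+1}$ satisfies one of two conditions:

- it is reachable from $c_l$; or
- it is later than $e$, and all its edges lead to frames reachable from $c_l$.

By induction on $r$, every frame that is earlier than $e$ and reachable from $o$ is then reachable from $e$.

**Lemma 18** (Zig-zag). *Let $n\ge 1$, let $e_0,\dots,e_n$ be frames in increasing order, and let $o_1,\dots,o_n$ be frames such that:*

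1. *for $1\le i\le n$, the frame $o_i$ derives from $e_i$ and has $e_{i-1}$ as an ancestor;*
2. *for $1\le i<n$, the frame $e_{i+1}$ has parent $o_i$ and no link.*

*Then $\mathrm{wd}(e_1,e_0)\ge n-1$. If moreover $e_n$ is reachable from $o_n$, then $\mathrm{wd}(e_1,e_0)\ge n$.*

*Proof.* Put $b_i=\mathrm{wd}(e_i,e_{i-1})$. By (1), $b_i\ge0$. We may assume that $b_1$ is finite.

Suppose $b_i$ is finite. Since $\mathrm{wd}(o_i,e_{i-1})=\infty$, Lemma 17 gives $\mathrm{wd}(o_i,e_i)<b_i$. For $i<n$, the left-hand side equals $b_{i+1}$, by (2). So $b_1>\dots>b_n\ge0$. Under the last hypothesis, also $b_n>\mathrm{wd}(o_n,e_n)\ge0$. ∎

### 5.2 The characterisation

**Proposition 19.** *The discipline $\mathcal V$ has no universal order.*

*Proof.* Consider a relay that obeys $\mathcal V$ and has external history $(0,1,\dots,n-1)$, with $n\ge1$. Suppose the calls between $A$ and $B$ have order at most $d$. We show that $n\le d$.

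The frames are the rounds of $A$ and $B$, with their parents. A round opened by a call of order $\kappa+1$ from the other component has a link of weight $\kappa$ to the calling round.

Suppose a round $c$ makes a call of order $\kappa$ at a name that the other component sent in round $p$. By visibility, the round that received this name is an ancestor of $c$, and its link to $p$ has weight $\kappa$. So $\mathrm{wd}(c,p)\ge\kappa$. This proves $(\star)$. It also shows that the last frame $o_i$ of external round $i$ derives from the first frame $e_i$.

For $i\ge1$, the frame $o_i$ calls the external name $z_{i-1}$, so $e_{i-1}$ is an ancestor of $o_i$. For $i<n$, the frame $e_{i+1}$ has parent $o_i$ and no link. By Lemma 18, $\mathrm{wd}(e_1,e_0)\ge n-1$.

But $e_0$ is a round of $A$ and $e_1$ is a round of $B$. So every path between them uses a link, and $\mathrm{wd}(e_1,e_0)\le d-1$. ∎

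**Theorem 20** (Characterisation of visibility). *For a discipline $D$, the following are equivalent:*

1. *$D=\mathcal V$;*
2. *$D$ guarantees termination;*
3. *$D$ has no universal order.*

*Proof.* Statement (1) implies (2) by Coquand's theorem, which is reproved as Proposition 25. It implies (3) by Proposition 19. If (1) fails, then (2) fails by Proposition 12 and (3) fails by Proposition 15. ∎

### 5.3 Typed processes

A process has *internal order at most $d$* if, in all its runs, every reduction on a higher-order name takes place at a name of order at most $d$. Its use of first-order names and data is not restricted.

Define forwarders by
$$y\rhd_{-1}z=\mathbf 0,\qquad y\rhd_j z=\ !y(w).\,\overline z(w').\,(w'\rhd_{j-1}w)\quad\text{for } j\ge0.$$
For $d\ge0$, take $f$ of order $d+2$, and $a,g$ of order $d+1$. Define

$$\begin{aligned}
Y_d=\nu g\,\big(\ &a(z).\,\overline g(x).\,(x\rhd_d z)\\
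\big|\ \ &!g(x).\,\overline f(k).\ !k(t,z).\ \mathtt{if}\ t=0\ \mathtt{then}\ \overline g(x').\,(x'\rhd_d z)\ \mathtt{else}\ \overline x(y).\,(y\rhd_{d-1}z)\ \big).
\end{aligned}$$

This is a fixed-point combinator. It gives $f$ a name $k$ through which the environment can either make a recursive call or use the current argument $x$. It is typable under $a\mapsto\{f\}$, with $a$ and $g$ both mapped to $\{f,g\}$ inside the restriction. It has internal order at most $d+1$.

**Theorem 21** (Order hierarchy). *Let $P$ be a closed process that is typable under an inactive visibility function and has internal order at most $d$. Then some typable observer is passed by $Y_d$ and not by $P$. In particular, $P$ and $Y_d$ are neither may-testing equivalent nor barbed equivalent under visibility.*

*Proof.* **The observer.** Let $N$ exceed the nesting depth of prefixes in $P$. Consider the trace
$$T\ =\ a(x_1)\ \overline f(k_1)\ k_1\langle0\rangle(x_2)\ \overline f(k_2)\cdots k_{N-1}\langle0\rangle(x_N)\ \overline f(k_N)\ \ Z_N\cdots Z_1 .$$
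Here, with $z_0=x_n$ and fresh bound names,
$$Z_n\ =\ k_n\langle1\rangle(z_1)\ \overline{z_0}(y_1)\ \ y_1(z_2)\ \overline{z_1}(y_2)\ \cdots\ y_d(z_{d+1})\ \overline{z_d}(y_{d+1}).$$
If $d$ is odd, we append $k_n\langle1\rangle(z)\ \overline{x_n}(y)$ to $Z_n$.

The process $Y_d$ has the trace $T$. Indeed, after its output at $z_{i-1}$ in $Z_n$, it contains $y_i\rhd_{d-i}w$ and $w\rhd_{d-i}z_i$ for some private name $w$.

Let $R$ be the sequence of prefixes complementary to $T$, followed by $\omega$. It is typable under $*\mapsto\{a\};\,f\mapsto\emptyset$. To see this, note that its outputs after the first are at the name just received, except for some outputs at the $k_n$. Within $Z_n$, the visibility of $z_i$ contains $k_n$ for odd $i$, and contains $k_{n-1}$ for even $i$ if $n\ge2$. So these outputs are allowed too.

Thus $Y_d$ passes $R$. Suppose that $P$ passes $R$. Then $P$ has a run with trace $T$, up to the values it outputs.

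**The cut.** Suppose that, for every $n$, the name $k_n$ is sent by a residual of the continuation of the prefix that received $x_n$. Every input at $k_n$ lies in the continuation of the prefix that sent $k_n$. So the prefixes that received $x_1,\dots,x_N$ stem from strictly nested prefixes of $P$. This contradicts the choice of $N$.

Fix an $n$ for which the supposition fails. Just after the input of $x_n$, the process is $\nu\tilde c\,(A\,|\,B)$ up to structural congruence, where $A$ is the continuation of that input. By the choice of $n$, the name $k_n$ is sent by $B$.

Before the input the process was typable and inactive, by Theorem 1. Invert its typing along the derivation of the input transition, and apply Weakening. We obtain a finite set $O$ of *old* names, with $x_n\notin O$, such that
$$\Delta_0\vdash B\qquad\text{and}\qquad\Delta_0;\,*\mapsto O\cup\{x_n\}\vdash A,$$
where $\Delta_0$ maps every old name to $O$.

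The rest of the run projects to a run of each *side*, $A$ and $B$. We apply Theorem 1 to the two sides separately. Its side conditions hold because at most one side is active at any time. A side that performs a higher-order output or a first-order input is active, so the other side is inactive. Both sides are inactive when $R$ makes a call, since $T$ alternates.

**The frames.** Create a frame $e_0$ for the input of $x_n$. Create another for each later higher-order input that a side performs from the other side or from $R$.

The subject of such an input is either old or was sent by that side after the cut, since received names are not used in input. In the first case the frame has no parent. In the second, its parent is the frame in which the subject was sent. If the input comes from the other side at order $\kappa+1$, the frame also has a link of weight $\kappa$ to the calling frame. All links have weight at most $d-1$.

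By induction along the run, using parts 3 and 4 of Theorem 1, we have the following. If a side received a name in some frame, and this name belongs to $\Delta(*)$ in a frame $s$ of that side, or to $\Delta(b)$ for a name $b$ sent in $s$, then it was received in an ancestor of $s$. Hence:

> (†) A side outputs at a name received in frame $e$ only from frames that have $e$ as an ancestor.

Suppose a frame $c$ calls the other side at a name of order $\kappa$ that is not old. This name was sent by the other side in some frame $p$, and received in a frame with a link of weight $\kappa$ to $p$. By (†), $\mathrm{wd}(c,p)\ge\kappa$. This proves $(\star)$. It also shows that a frame derives from the last frame opened by $R$ at or before it. Calls at old names affect neither fact, since the frames they open have no parent.

**The contradiction.** For $1\le i\le d+1$, let $e_i$ be the frame that receives $z_i$ in $Z_n$, and let $o_i$ be the frame that then outputs at $z_{i-1}$. By (†), the hypotheses of Lemma 18 hold, so $\mathrm{wd}(e_1,e_0)\ge d$.

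But $e_0$ belongs to $A$, whereas $e_1$, which is an input at $k_n$, belongs to $B$. Parent edges stay within one side. So $\mathrm{wd}(e_1,e_0)\le d-1$, a contradiction. ∎

## 6 Adding Well-Bracketing

### 6.1 Disciplines

In the well-bracketed calculus of [7], calls are questions or answers, and both carry a fresh server name. An answer must point to the latest unanswered question.

**Remark 22.** In the proofs of Lemma 6 and Proposition 12, regard as answers the replies of $Q$ and $Q'$ before their last rounds, the calls of $C$ in step 3, and the replies of $S$. Regard all other calls as questions. These interactions are then well-bracketed. So Theorem 10, and the equivalence of (1) and (2) in Theorem 20, remain true if compositionality and termination are required only of well-bracketed interactions.

### 6.2 Recursion in Idealized Algol

Idealized Algol (IA) is the call-by-name simply typed λ-calculus over the base types $\mathtt{nat}$, $\mathtt{com}$ and $\mathtt{var}$ [2]. It has arithmetic, conditionals and sequencing at base types, assignment, dereferencing, $\mathtt{mkvar}$, local variables $\mathtt{new}$, and fixed-point operators $Y_\sigma:(\sigma\to\sigma)\to\sigma$. Variables hold numbers, and expressions may have side effects.

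Base types have level $0$, and $\mathrm{lv}(\sigma\to\tau)=\max(\mathrm{lv}(\sigma)+1,\mathrm{lv}(\tau))$. The pure types are $\overline0=\mathtt{nat}$ and $\overline{j+1}=\overline j\to\mathtt{nat}$. The language $\mathrm{IA}_k$ admits $Y_\sigma$ only when $\mathrm{lv}(\sigma)\le k$.

**Theorem 23** (Longley's conjecture). *For every $k\ge0$, no closed term of $\mathrm{IA}_k$ is observationally equivalent to $Y_{\overline{k+1}}$.*

*Proof.* Let $M$ be a closed $\mathrm{IA}_k$ term of the same type as $Y_{\overline{k+1}}$. Since β and η preserve observational equivalence, we may take $M$ in β-normal η-long form, treating all constants as uninterpreted. Let $N$ exceed the size of $M$.

**The test.** Let $\mathtt{mark}$ be a command that appends a label to a log kept in an integer variable. Define terms $T_j:\overline j$, and commands $\mathrm{probe}_j(y)$ for $y:\overline j$, as follows. Sequencing discards the value of its first argument.

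$$\begin{aligned}
T_0&=\mathtt{mark};\,0 &\qquad \mathrm{probe}_0(y)&=y;\ \mathtt{mark}\\
T_{j+1}&=\lambda y.\ \mathtt{mark};\ \mathrm{probe}_j(y);\ 0 &\qquad \mathrm{probe}_{j+1}(y)&=y\,T_j;\ \mathtt{mark}
\end{aligned}$$

Let $F$ take arguments $g:\overline{k+1}$ and $x:\overline k$. It counts its invocations, and has a separate branch for each of the first $N$. The $n$-th branch is
$$\mathtt{mark};\ \mathrm{probe}_k(x);\ \mathrm{probe}_{k+1}(g);\ 0,$$
with the last probe omitted when $n=N$. Further invocations diverge.

Consider $\mathrm{probe}_{k+1}([\,\cdot\,]\,F)$, with a different label at each occurrence of $\mathtt{mark}$. With $Y_{\overline{k+1}}$ in the hole it terminates, and its log $w$ contains each label exactly once. In the $n$-th invocation of $F$, the argument $x$ is a copy $z_0$ of $T_k$. Probing it enters, in this order, copies $z_0,z_1,\dots,z_k$ of $T_k,T_{k-1},\dots,T_0$.

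The test context declares the log and the counter, runs this command, and diverges unless the log is $w$. Suppose that it terminates with $M$ in the hole. Every transfer of control from $M$ to the context, by a call or a return, is followed by a mark that identifies the point reached. So $w$ determines the sequence of these transfers.

**The machine.** We follow the run on the usual environment machine. A closure is a subterm together with a frame. A frame binds variables to closures, and has a parent (the static link) and a return address. In a frame $c$, a subterm of $M$ of base type is evaluated according to its form.

- For $x\,M_1\cdots M_r$, look up $x$ along the parents, obtaining a closure $(\lambda\vec y.L,\,p)$. Create a frame with parent $p$ that binds each $y_l$ to $(M_l,c)$. Evaluate $L$ there, and return to $c$.
- For $Y_\sigma(\lambda x.M_0)\,M_1\cdots M_r$, do the same with the closure $(M_0,c)$. Every frame created for this closure also binds $x$ to it.
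- All other constructs evaluate their subterms within $c$, and read or write numbers. This includes uses of the locations bound by $\mathtt{new}$ and of the numbers bound by $\mathtt{mkvar}$.

A term of type $\mathtt{var}$ is evaluated under a request to read, or to write a given number. This does not affect the frames.

Our frame graph consists of the frames that evaluate subterms of $M$, with their parents. When $M$ calls one of its own closures, of type $\sigma$, the new frame has a link of weight $\mathrm{lv}(\sigma)$ to the caller. A frame created by a call from the context has no link, and its parameters are bound to closures of the context.

A frame $c$ can call a closure $(M',p)$ of $M$, of type $\sigma$, in two ways.

- It calls through $Y_\sigma$ or a recursion variable. Then $\mathrm{lv}(\sigma)\le k$, and $p$ is an ancestor of $c$.
- It calls through a parameter of an ancestor $s$ of $c$. Then $s$ has a link to $p$ of weight greater than $\mathrm{lv}(\sigma)$.

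So $(\star)$ holds and, by induction, every link has weight at most $k$.

Suppose the context calls $M$, creating a frame $e$, and control has not yet gone back to the context. Calls create frames whose edges lead to frames reachable from the caller, and returns follow links. So the current frame derives from $e$. It also reaches $e$, along the pending return addresses.

**The contradiction.** Fix $n\le N$. Let $p_n$ be the frame that makes the $n$-th call of $F$. Both arguments of this call are closures with frame $p_n$. Define the following frames.

- Let $e_0$ be the frame that binds the corresponding $z_0$.
- Let $e_1$ be the frame created when $F$ probes $x$. Its parent is $p_n$.
- For $1\le i\le k+1$, let $o_i$ be the frame that calls $z_{i-1}$.
- For $1\le i\le k$, let $e_{i+1}$ be the frame created when $z_{i-1}$ probes its argument. It has parent $o_i$ and no link.

Each $z_i$ is passed to $M$ only once, and is bound in $e_i$. So $e_{i-1}$ is an ancestor of $o_i$. According to $w$, the call of $z_{i-1}$ is the first transfer to the context after $e_i$ is created. So $o_i$ derives from $e_i$ and reaches it.

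Lemma 18 now gives $\mathrm{wd}(e_1,e_0)\ge k+1$. No link is that heavy, so $e_0$ is an ancestor of $e_1$, and hence of $p_n$.

For $n<N$, the frame $e_0$ belonging to $n+1$ is created when $F$ probes $g$, so its parent is $p_n$. Therefore the $N$ frames $e_0$ are distinct and lie on one chain of parents. But the term evaluated by a frame is a proper subterm of the term evaluated by its parent. This contradicts the choice of $N$. ∎

The proof never inspects the numbers that $M$ computes. It therefore also applies when $\mathrm{IA}_k$ is extended with arbitrary first-order oracles. Theorem 23 does not subsume the theorem of [10]: IA has more defining terms than PCF, but it also has more tests, and our test uses state.

## 7 Conclusions and Future Work

Visibility is often described as the absence of higher-order store. Among disciplines, that description fits $\mathcal W$, which is strictly more liberal. What is particular to visibility is termination, together with the strictness of orders. Both are lost as soon as one further permission is granted. In this sense the constraint enforced by the type system of [7] cannot be relaxed. Under that constraint, first-order store does not let recursion at one order simulate recursion at the next.

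Our classification concerns rules that depend on the calls received. Remark 14 extends the failure of termination to arbitrary compositional sets of plays, but only when some violation is preceded by replies alone. We do not know whether this proviso can be removed. In the well-bracketed case it would be natural to admit rules that inspect the pending questions, as dynamic binding does; these are not covered by Remark 22. We also leave open the structure of the disciplines between $\mathcal V$ and $\mathcal W$, and whether the concurrent visibility of [11] has a similar characterisation.

## Appendix A: Known Properties of Visibility

The two results below are known in game semantics [5, 6, 8]. We prove them for the interactions of Definition 2.

**Lemma 24.** *The rule $\mathcal V$ is a discipline.*

*Proof.* Suppose all components obey $\mathcal V$, and let $v$ be the external history. Draw an edge from each round of a component to its parent and, if the round was opened by a component, to the calling round.

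By visibility, the parent of a round opened by a component is reachable from the calling round. The round that opens external round $t\ge1$ has its parent in external round $v(t)$. So, by induction, every round reachable from a round in external round $t$ lies in an external round $s\preceq t$.

A call at the external name $z_j$ is made from a descendant of the round that opened external round $j$. If it is made in external round $t$, then $j\preceq t$. ∎

**Proposition 25** (Coquand). *The discipline $\mathcal V$ guarantees termination.*

*Proof.* We use a reducibility argument in the style of Tait. Consider a closed interaction that obeys $\mathcal V$, has order at most $d$, and has rounds of depth at most $L$.

Define *scopes* and *closures* inductively. A scope is a list of at most $L+1$ closures. A closure is a pair $(\sigma,n)$ of a scope and an integer $n\ge-1$, its order. Put
$$\sigma\ \to\ \tau\cdot(\sigma,n-1)$$
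whenever $(\tau,n)$ occurs in $\sigma$, $n\ge0$, and $\tau$ has at most $L$ elements.

Give the first round of the interaction the empty scope. Give any other round the scope of its parent (the empty scope if it has none), extended by $(\sigma,n-1)$. Here $\sigma$ is the scope of the calling round and $n$ is the order of the call. By visibility, every non-initial call is a step of $\to$.

Call a scope *terminating* if no infinite sequence of steps starts from it. Define *good* closures by induction on their order. Every closure of order $-1$ is good. A closure $(\tau,n)$ with $n\ge0$ is good if $\tau\cdot\theta$ is terminating whenever $\theta$ is good of order $n-1$ and $\tau\cdot\theta$ is a scope.

We claim that, if a scope $\sigma$ consists of good closures, then every closure $(\sigma,n)$ is good and $\sigma$ is terminating. The proof is by downward induction on the length of $\sigma$. Each $(\sigma,n)$ is good, because $\sigma\cdot\theta$ is longer than $\sigma$ and consists of good closures. A step from $\sigma$ leads to $\tau\cdot(\sigma,n-1)$ with $(\tau,n)$ good, and this scope is therefore terminating.

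In particular, closures with the empty scope are good. So the scope of the first round of the second component is terminating, and the interaction is finite. ∎
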